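# The critical misfit of a pre-strained disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global minimisers of the von Kármán functionals $\mathcal I^\theta_{\rm vK}$ for a free isotropic disc with spontaneous curvature, where $\theta$ measures the pre-strain. De Benito Delgado and Schmidt proved uniqueness for small $\theta$ and conjectured that symmetry is lost at a critical value $\theta_c$. We prove this conjecture for every Poisson ratio $\nu\in[0,1)$. The minimiser is unique and radial for $\theta\le\theta_c$, and no minimiser is radial for $\theta>\theta_c$. The value $\theta_c$ is exactly the linear stability threshold of the radial state. The transition is of second order, and we give explicit bounds on its location.

## 1 Introduction

A free disc made of layers that do not fit together curls up. Under a weak misfit it forms a round cap. Under a strong misfit it selects a direction and rolls into an almost cylindrical shape. The cap relaxes more bending energy, but its Gauß curvature forces the plate to stretch.

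Mansfield [9] solved the von Kármán equations exactly for a heated disc of lenticular cross-section, whose curvatures are constant in space. For a disc of constant thickness they are not, and the bifurcation has been studied with Ritz approximations and finite elements, see [10, 6, 11]. In the normalisation below, the ansatz of constant curvatures predicts a transition at $\theta=64/(1+\nu)^3$.

De Benito Delgado and Schmidt derived the functionals $\mathcal I^\theta_{\rm vK}$ from three-dimensional elasticity in [4] and studied their minimisers in [5]. For the prototypical functional on a general domain they found a branch of unique global minimisers for $0<\theta<\varepsilon$, with an unspecified $\varepsilon$ [5, Theorem 4]. They also showed that minimisers approach cylinders as $\theta\to\infty$. They conjectured that a critical value separates the two regimes, and supported this by computations for an isotropic disc. Bartels, Schmidt and Tscherner [1] obtained further numerical evidence for $\nu=0$. To our knowledge the conjecture has remained open.

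We prove it for the disc and all $\nu\in[0,1)$, which includes every isotropic material with non-negative Lamé constants. In this setting the interval $(0,\varepsilon)$ of [5] is replaced by the optimal interval $(0,\theta_c]$. Just above $\theta_c$ the minimisers form a single circle, and their two mean principal curvatures separate like $\sqrt{\theta-\theta_c}$.

The proof starts from an exact expansion of the energy around the radial critical point into a quadratic form and a square. If the quadratic form is non-negative, the critical point is a global minimiser. This is the classical complementary energy criterion, cf. [7, 2]. The square also contributes to the second variation, however, so the criterion need not hold up to the loss of stability. We close this gap by testing the square with a stress function adapted to the competitor. A second argument shows that stability, once lost, is never regained. Both arguments need explicit constants, all of which can be checked by hand.

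### Outline

Section 2 reduces the energy to the out-of-plane displacement and decomposes it into Fourier modes. The results are stated in Section 3. Section 4 constructs the radial branch and derives estimates from its stability. Section 5 proves global minimality and analyses the transition.

## 2 The effective plate theory on the disc

### 2.1 The energy

Let $\omega$ be the unit disc, $\nu\in[0,1)$ and $\delta:=1-\nu\in(0,1]$. Up to a positive factor, the isotropic plate energy density is
$$Q_2(F)=\delta|F_{\rm sym}|^2+\nu(\operatorname{tr}F)^2 .$$
For $\theta>0$ the prototypical functional of [5] is
$$\mathcal I^\theta_{\rm vK}(u,v)=\frac\theta2\int_\omega Q_2\big(\nabla_su+\tfrac12\nabla v\otimes\nabla v\big)+\frac1{24}\int_\omega Q_2(\nabla^2v-I).$$
As in [5], we take $u\in W^{1,2}(\omega;\mathbb R^2)$ and $v\in W^{2,2}(\omega)$ such that $u$, the antisymmetric part of $\nabla u$, $v$ and $\nabla v$ have mean zero. We identify the space of these $v$ with the space $H$ of $W^{2,2}$ functions modulo affine functions.

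Write $\langle g\rangle=\frac1\pi\int_\omega g$ and $\|g\|^2=\langle|g|^2\rangle$. Let $[v,w]=\operatorname{cof}\nabla^2v:\nabla^2w$, and set
$$B(w)=\langle Q_2(\nabla^2w)\rangle=\|\Delta w\|^2-2\delta\langle\det\nabla^2w\rangle\ \ge\ \delta\|\nabla^2w\|^2,$$
$$\|g\|_*^2=\max_{\chi\in W^{2,2}_0}\big(2\langle\chi g\rangle-\|\Delta\chi\|^2\big).\tag{1}$$
For $\chi\in W^{2,2}_0$ we have $\langle\chi[v,w]\rangle=-\langle\operatorname{cof}\nabla^2\chi\,\nabla v\cdot\nabla w\rangle$. Hence $(v,w)\mapsto[v,w]$ is weakly continuous with values in the norm $\|\cdot\|_*$.

The orthogonal complement of the symmetrised gradients consists of the fields $\operatorname{cof}\nabla^2\chi$ with $\chi\in W_0^{2,2}$, cf. [3]. Therefore
$$\min_u\big\langle Q_2(\nabla_su+\tfrac12\nabla v\otimes\nabla v)\big\rangle=(1-\nu^2)\|\det\nabla^2v\|_*^2 .$$
The optimal $u$ is unique and depends analytically on $v$. With $\kappa^2=12(1-\nu^2)\theta$ and $m=(1+\nu)\kappa$ we obtain
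$$\min_u\mathcal I^\theta_{\rm vK}(u,v/\kappa)=\frac{\pi}{12\kappa^2}E_m(v)+\frac{\pi(1+\nu)}{12},$$
$$E_m(v):=\tfrac12B(v)-m\langle\Delta v\rangle+\tfrac12\|\det\nabla^2v\|_*^2,\qquad m^2=12\delta(1+\nu)^3\theta.\tag{2}$$
It suffices to study $E_m$ on $H$. Minimisers exist by the direct method.

### 2.2 Fourier modes

Let $z=x_1+ix_2$ and $s=|z|^2$. Integrals without limits are taken over $s\in(0,1)$, and primes denote $d/ds$. Decompose $w=\sum_{n\ge0}w_n$, where
$$\nabla w_0=q(s)x,\qquad w_n=\operatorname{Re}(z^nf_n(s)),\qquad t_n:=f_n'(1)+nf_n(1).$$
We call $w_n$ a function of *order* $n$.

We have $\Delta w_0=2(sq)'$, $\Delta w_n=4\operatorname{Re}\big(z^n(sf_n''+(n+1)f_n')\big)$ and
$$\partial_1w+i\partial_2w=zq+\sum_{n\ge1}\Big(z^{n+1}f_n'+\bar z^{\,n-1}\overline{(sf_n'+nf_n)}\Big).$$
The formula for the area enclosed by a Fourier series gives
$$\frac1\pi\int_{|x|^2<s}\det\nabla^2w=sq^2+\sum_{n\ge1}\Big((n+1)s^{n+1}|f_n'|^2-(n-1)s^{n-1}|sf_n'+nf_n|^2\Big).$$
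The $n$-th summand equals $2s^{n+1}|f_n'|^2-n(n-1)(s^n|f_n|^2)'$. It follows that $B(w)=\sum B(w_n)$, with
$$\begin{aligned}B(w_0)&=4\int s^2q'^2+2(1+\nu)q(1)^2,\\ B(w_n)&=8\int s^{n+2}|f_n''|^2+(8-2\delta)(n+1)|f_n'(1)|^2+2\delta(n-1)|t_n|^2 .\end{aligned}\tag{3}$$
If $\psi\in W_0^{2,2}$ is radial and $\nabla\psi=-\tau(s)x$, then $\|\Delta\psi\|^2=4\int s^2\tau'^2$ and
$$2\langle\psi\det\nabla^2w\rangle=\int\tau sq^2+\sum_{n\ge1}\int\Big(2\tau s^{n+1}|f_n'|^2+n(n-1)\tau's^n|f_n|^2\Big).\tag{4}$$
These identities extend from smooth functions by density.

**Lemma 1.** *For $n\ge2$ we have $n(n-1)s^n|f_n|^2\le K_n(s)B(w_n)$, where*
$$K_n=\frac s{4(n+1)}+\Big(\frac1{2\delta}-\frac18\Big)\frac{s^n}n+\frac{\ell_n}{24},\qquad \ell_n=\frac{n(n-1)}{n+1}s^n\Big(\frac{n+1}n-s\Big)^2 .$$
*Moreover, $s^3|f_2'|^2\le B(w_2)/18$.*

*Proof.* Write
$$f_n(s)=\frac{t_n}n-f_n'(1)\Big(\frac{n+1}n-s\Big)+\int_s^1(r-s)f_n''(r)\,dr .$$
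Apply the Cauchy–Schwarz inequality with the weights in (3). The first claim then follows from
$$n(n-1)s^n\int_s^1\frac{(r-s)^2}{r^{n+2}}\,dr=\frac{2s}{n+1}-\frac{s^n}n-\ell_n$$
and $\frac1{8-2\delta}-\frac18\le\frac1{24}$. In the same way, $|f_2'|^2\le\big(\frac1{18}+\frac{s^{-3}-1}{24}\big)B(w_2)$. ∎

**Lemma 2.** *Let $\chi=\operatorname{Re}(z^2k(s))\in W_0^{2,2}$, $w\in H$ and $h_n=\|\nabla^2w_n\|$. For real functions $h(s)$,*
$$s^2|k|^2\le\frac{s(1-s)^3}{24}\|\Delta\chi\|^2\le\frac9{2048}\|\Delta\chi\|^2,\tag{5}$$
$$\|h\operatorname{Re}z^2\|_*^2\le\frac1{768}\int s^2(1-s)^2h^2,\tag{6}$$
$$|2\langle\chi\det\nabla^2w\rangle|\le\frac{3\|\Delta\chi\|}{\sqrt{2048}}\Big(\sqrt2\,h_0h_2+\tfrac12h_1^2+\sum_{n\ge1}h_nh_{n+2}\Big).\tag{7}$$

*Proof.* We have $\|\Delta\chi\|^2=8\int s^4|k''|^2$ and $k(s)=\int_s^1(r-s)k''\,dr$. Since $\int_s^1(r-s)^2r^{-4}dr=(1-s)^3/(3s)$, this gives (5).

For real $k$, $\langle\chi h\operatorname{Re}z^2\rangle=\frac12\int s^2kh=\frac12\int k''g$, where $g(r)=\int_0^r(r-s)s^2h\,ds$. Thus $\|h\operatorname{Re}z^2\|_*^2=\frac1{32}\int r^{-4}g^2\,dr$. Inserting $g(r)^2\le\frac{r^4}{12}\int_0^r(r-s)s^2h^2ds$ proves (6).

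For (7), write $\nabla^2w=\sum_{j\in\mathbb Z}F_je^{ij\arg z}$ in the polar frame. Then $\|F_0\|=h_0$ and $\|F_{\pm n}\|=h_n/\sqrt2$. The left-hand side of (7) is at most $\sup|sk|\sum_{j+l=-2}\|F_j\|\|F_l\|$, and (5) applies. ∎

## 3 Optimal configurations and the critical misfit

For every $\theta>0$ the functional has exactly one critical point $(u_\theta,v_\theta)$ whose out-of-plane component is radial. It depends analytically on $\theta$, see Lemma 3.

**Theorem 1.** *For every $\nu\in[0,1)$ there is a $\theta_c\in(0,\infty)$ with the following properties.*

a) *If $0<\theta\le\theta_c$, then $(u_\theta,v_\theta)$ is the unique global minimiser of $\mathcal I^\theta_{\rm vK}$.*

b) *If $\theta>\theta_c$, then $(u_\theta,v_\theta)$ is linearly unstable under an out-of-plane perturbation of order 2. In particular, no local or global minimiser has a radial out-of-plane component.*

**Theorem 2.** *There are $\varepsilon,c_1,c_2>0$ such that for $\theta_c<\theta<\theta_c+\varepsilon$ the global minimisers form a single orbit under rotations of the disc. Each has two perpendicular axes of symmetry, and they converge to $(u_{\theta_c},v_{\theta_c})$ as $\theta\downarrow\theta_c$. The eigenvalues $\lambda_1\ge\lambda_2$ of their mean Hessian $\langle\nabla^2v\rangle$ and the minimal energy satisfy*
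$$\lambda_1-\lambda_2=c_1\sqrt{\theta-\theta_c}+O(\theta-\theta_c),$$
$$\min\mathcal I^\theta_{\rm vK}=\mathcal I^\theta_{\rm vK}(u_\theta,v_\theta)-c_2(\theta-\theta_c)^2+O\big((\theta-\theta_c)^3\big).$$

**Theorem 3.** *The critical value satisfies*
$$\frac{64\,e^{-\frac34(1-\nu)}}{(1+\nu)^3}\le\theta_c\le\frac{64\,e^{\frac45(1-\nu)}}{(1+\nu)^3}.$$
*For $\nu=0.3$ one has $20<\theta_c<44$.*

**Remark 1.** The value $\nu=0.3$ is typical of steel. The transitions computed for steel in [5] lie near $86$ and $50$, depending on the initial state. They were obtained by gradient descent on a fixed mesh and exceed our upper bound.

**Remark 2.** The theorems cover the multilayers of [4, 5] whose layers have a common Poisson ratio and an isotropic misfit. Let $Q_2(t,\cdot)=e(t)Q_2$ and $\check B(t)=b(t)I$. With integrals over the thickness, put
$$e_0=\int e,\qquad t_0=\frac1{e_0}\int te,\qquad e_2=\int(t-t_0)^2e,\qquad b_1=\frac1{e_2}\int(t-t_0)be .$$
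Multiples of $\nabla^2v$ and $I$ in the membrane strain can be absorbed into $\nabla_su$. If $b_1\neq0$, completing the square and rescaling give the prototypical functional with parameter $e_0b_1^2\theta/(12e_2)$.

**Remark 3.** Two questions are left open. Our constants are not good enough for negative Poisson ratios, and we prove uniqueness up to rotation above $\theta_c$ only near $\theta_c$.

## 4 The radial branch

### 4.1 A branch of solutions for all $\theta$

Let $v$ be a critical point of $E_m$. Its Airy function $\phi\in W_0^{2,2}$ solves $\Delta^2\phi=\det\nabla^2v$. Set
$$M=\|\Delta\phi\|^2,\qquad T(w)=-2\langle\phi\det\nabla^2w\rangle .$$
Expanding (2), we obtain the exact identity
$$G(w):=2\big(E_m(v+w)-E_m(v)\big)=B(w)-T(w)+\|[v,w]+\det\nabla^2w\|_*^2.\tag{8}$$
The second variation is
$$S(w)=B(w)-T(w)+\|[v,w]\|_*^2 .$$
It is a compact perturbation of $B$. We use the same letters for the associated bilinear forms. If $v$ is radial, then $T$ and $S$ split over the orders.

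**Lemma 3.** *For each $m>0$ there is exactly one radial critical point $v=v^m$. It depends analytically on $m$ and tends to $0$ as $m\to0$. Write $\nabla v=p(s)x$ and $\nabla\phi=-\sigma(s)x$. Then*
$$4s^2p'=\int_0^sr\sigma p\,dr,\qquad 8s^2\sigma'=-\int_0^srp^2\,dr,\qquad\sigma(1)=0,\qquad 2p'(1)+(1+\nu)p(1)=m.\tag{9}$$
*The functions $p$ and $\rho:=-\sigma'$ are positive and increasing.*

*Proof.* A minimiser among radial functions is a critical point, by rotational invariance. For any radial critical point, (3) and (4) give (9), and (9) shows that $p,\sigma\in C^1[0,1]$ and $\sigma\ge0$.

Hence $T(w_0)=-\int\sigma sq^2\le0$, so $G\ge B$ and $S\ge B$ on radial functions. The first inequality gives uniqueness. The second gives analytic dependence by the implicit function theorem, also at $m=0$.

If $p(0)=0$, Gronwall's lemma gives $p\equiv0$, which contradicts $m>0$. So $|p|$ is positive and increasing, and the boundary condition fixes the sign. Finally, $\rho(s)=\frac18\int_0^1rp(rs)^2dr$. ∎

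From now on $v=v^m$. We measure the stress by $a:=\int s\sigma$. Integration by parts gives
$$a=\frac12\int s^2\rho=\frac1{16}\int s(1-s)p^2,\qquad M=4\int s^2\rho^2=\frac12\int s\sigma p^2 .$$

We repeatedly use the following *crossing principle*. If $\int g=0$ and $g$ changes sign only once, from $+$ to $-$, then $\int gh\ge0$ for every non-increasing $h$.

Both $\rho$ and $\sigma/(1-s)$ increase, the latter because $\sigma$ is concave. Thus, for non-increasing $h$,
$$\int s\sigma h\le6a\int s(1-s)h,\qquad\int s^2\rho h\le6a\int s^2h.\tag{10}$$
In particular $\int_0^sr\sigma\,dr\le as^2(3-2s)$.

The mean of $p$ over $(0,s)$ with weight $r\sigma$ is at most $p(s)$. It is also at most the mean over $(0,1)$, which is at most $\sqrt{2M/a}$. So (9) yields
$$p'\le\frac a4(3-2s)\,p,\qquad p'\le\frac{3-2s}4\sqrt{2Ma}.\tag{11}$$
By Jensen's inequality and (11),
$$\log(96a)\ge2\int6s(1-s)\log p=2\log p(1)-2\int s^2(3-2s)\frac{p'}p\ge2\log p(1)-\frac{2a}5 .$$
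Together with the boundary condition in (9), this gives
$$m^2\le96a\,(1+\nu+a/2)^2e^{2a/5}.\tag{12}$$

### 4.2 Consequences of stability

We call $m$ *stable* if $S\ge0$ on the functions of order 2.

**Proposition 1.** *If $m$ is stable, then*

a) $a\le\dfrac{20\delta}{10+\delta}$ *and* $M\le54a^2$;

b) $T(w_2)\le(1+\delta/9)B(w_2)$, *and* $T(w_2)\le\frac35B(w_2)$ *if* $t_2=0$;

c) $T(w_0)\le0$, $T(w_1)\le0$, $T(w_3)\le\frac45B(w_3)$, *and* $T(w_n)\le\frac{23}{40}B(w_n)$ *for* $n\ge4$;

d) $T(w_2)\le a\big(\frac1{2\delta}+\frac7{40}\big)B(w_2)$.

*Proof.* We use the test functions
$$\eta=\Big(\frac\alpha2-\frac\beta3s\Big)\operatorname{Re}z^2,\qquad t:=t_2=\alpha-\beta,\qquad\alpha,\beta\in\mathbb R .$$
Direct computation gives
$$B(\eta)=2\delta t^2+\frac{8-2\delta}3\beta^2,\qquad [v,\eta]=-(4\beta p+2\alpha p')\operatorname{Re}z^2,$$
$$T(\eta)=\int\sigma\Big(s\big(t+\beta(1-s)\big)^2-\frac{\beta^2s^3}3\Big)=\int s^2\rho\Big(\frac{\alpha^2}2-\frac{2\alpha\beta s}3+\frac{\beta^2s^2}6\Big).$$

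*Step 1: A first bound.* Take $\alpha=1$ and $\beta=0$. By (5), integration by parts and the Cauchy–Schwarz inequality,
$$\|[v,\eta]\|_*\le\frac1{\sqrt{24}}\int(s(1-s))^{3/2}p'\le\frac3{2\sqrt{24}}\int_{1/2}^1(2s-1)\sqrt{s(1-s)}\,p\le\frac{\sqrt a}2 .$$
So $0\le S(\eta)\le2\delta-\frac34a$, that is, $a\le\frac83\delta$.

Now (11) gives $sp'\le\frac34p$. Hence $p^2/s^{3/2}$ and $\rho/s^{3/2}$ are non-increasing, and the crossing principle applies to $s^2(\rho-9as^{3/2})$. We obtain
$$\rho\le9a,\qquad\int\rho s^n\le\frac{9a}{n+5/2}\quad(n\ge2),\qquad M\le54a^2.\tag{13}$$
For the last bound, test with the increasing function $\rho+9as^{3/2}$. For $t=1$ and $\beta\ge0$, the last bracket in the formula for $T(\eta)$ decreases in $s$. Therefore
$$T(\eta)\ge a\Big(1+\frac{10}{11}\beta+\frac{20}{143}\beta^2\Big).\tag{14}$$

*Step 2: Proof of a).* We have $\int s^2(1-s)^2p^2\le4a$. By (11) and (13),
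$$\int s^2(1-s)^2p'^2\le\frac{29}{1680}Ma\le\frac{261}{280}a^3 .$$
Thus (6) gives
$$\|[v,\eta]\|_*\le\sqrt a\,\big(0.29|\beta|+0.07a|\alpha|\big).\tag{15}$$
Take $t=1$ and $\beta=\delta/2$, and write $a=2\delta y$, so that $y\le\frac43$. Stability, (14) and (15) imply
$$y\Big[1+\frac{5\delta}{11}+\frac{5\delta^2}{143}-\delta^2\big(0.145+0.14(1+\tfrac\delta2)y\big)^2\Big]\le1+\frac\delta3-\frac{\delta^2}{12}.$$
The left-hand side increases in $y\in[0,\frac43]$. At $y=(1+\delta/10)^{-1}$ the inner bracket is at most $0.336$. At this $y$, the difference of the two sides multiplied by $1+\delta/10$ is at least
$$\delta\Big(\frac7{330}-0.028\,\delta+\frac{\delta^2}{120}\Big)>0 .$$
Hence $y\le(1+\delta/10)^{-1}$, which proves a).

*Step 3: The maximum of $T/B$ over the test functions.* Write $T(\eta)=T_{11}t^2+2T_{12}t\beta+T_{22}\beta^2$. Then $T_{11}=a$, and (10) gives
$$0<T_{12}=\int\sigma s(1-s)\le\frac a2,\qquad T_{22}-\frac{T_{12}}2=\int\sigma s\Big(\frac12-\frac{3s}2+\frac{2s^2}3\Big)\le-\frac a{20}.$$
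Since $T_{12}>0$, the maximum $\Lambda>0$ of $T/B$ is attained with $t=1$ and some $\beta>0$. The eigenvalue equations give
$$2\Lambda\beta\le T_{12}+T_{22}\beta\le\tfrac12(T_{11}+T_{12}\beta)=\Lambda\delta,$$
so $\beta\le\delta/2$.

By stability, $\Lambda-1\le\|[v,\eta]\|_*^2/B(\eta)$. Estimate this quotient by (15), a) and $B(\eta)\ge2\delta+2\beta^2$. The resulting bound increases in $\beta\le\delta/2$. Therefore
$$\Lambda-1\le\frac{0.336^2\,\delta^2}{(1+\delta/10)(1+\delta/4)}\le0.0822\,\delta.\tag{16}$$

*Step 4: Proof of b).* The real and imaginary parts of $f_2$ decouple, so let $f_2$ be real. Write $w_2=\eta+\zeta$ with $\zeta\in W^{2,2}_0$. By (3), $B(w_2)=B(\eta)+B(\zeta)$ and $B(\zeta)=\|\Delta\zeta\|^2$. By (4), (5) and (10),
$$T(\zeta)\le\frac1{12}\int\rho s(1-s)^3\,B(\zeta)\le\frac a{40}B(\zeta)\le\frac\delta{20}B(\zeta).$$
The mixed term is $T(\eta,\zeta)=-\langle\zeta[\phi,\eta]\rangle$, where
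$$[\phi,\eta]=2\big(t\sigma'+\beta(2\sigma+\sigma')\big)\operatorname{Re}z^2 .$$
We claim that
$$\int s^2(1-s)^2\big(\sigma'^2+(2\sigma+\sigma')^2\big)\le\frac{96}{35}a^2.\tag{17}$$
The concave function $\sigma$ is a positive superposition of the functions $\min\{1-r,1-s\}$, $0\le r<1$. By Minkowski's inequality it suffices to check (17) for these.

For such a function $a=(1-r^3)/6$. The bracket in (17) equals $4(1-r)^2$ for $s<r$ and is at most $2$ for $s>r$. So $30$ times the integral is at most
$$2(1-r)^2\big[(1+r+r^2)^2+r^3(12-31r+12r^2)\big]\le\tfrac{16}7(1-r^3)^2 .$$
Here we used that $r^3(12-31r+12r^2)$ is negative for $r\ge\frac12$, and at most $r^3(12-25r)\le\frac17$ for $r\le\frac12$. This proves (17).

Since $t^2+\beta^2\le B(\eta)/(2\delta)$, (6) and (17) give
$$T(\eta,\zeta)^2\le\frac{a^2}{140\,\delta}B(\eta)B(\zeta)\le\frac\delta{35}B(\eta)B(\zeta).$$
Thus $2T(\eta,\zeta)\le\frac\delta{35}B(\eta)+B(\zeta)$. The first claim in b) follows from (16), because $0.0822+\frac1{35}<\frac19$.

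If $t=0$, then $T(\eta)\le\frac a4\beta^2\le\frac14B(\eta)$. The second claim follows from $2T(\eta,\zeta)\le\frac2{35}B(\eta)+\frac12B(\zeta)$.

*Step 5: Proof of c) and d).* The cases $n=0,1$ follow from (4). For $n\ge2$, (4) and Lemma 1 give $T(w_n)\le B(w_n)\int\rho K_n$. By (10) we have $\int\rho s\le3a$. Using (13) for the other terms, we find
$$\int\rho K_n\le a\Big[\frac3{4(n+1)}+\Big(\frac1{2\delta}-\frac18\Big)\frac9{n(n+\frac52)}+\frac38\,\frac{(n-1)(5n+6)}{n(n+1)(n+2)(n+3)}\Big].$$
The case $n=2$ is d). All three terms decrease in $n$. For $n=3$ and $n=4$ the bracket is at most $\frac3{11\delta}+0.1631$ and $\frac9{52\delta}+0.1416$, respectively. Multiplied by $20\delta/(10+\delta)$, these bounds increase in $\delta$. At $\delta=1$ they are below $0.793$ and $0.573$. ∎

By c), for stable $m$ we have $S\ge0$ on all of $H$, and the kernel of $S$ consists of functions of order 2.

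## 5 Structure of minimisers

### 5.1 Uniqueness and global minimality

**Proposition 2.** *Let $m$ be stable, $w\in H$ and $T_2:=T(w_2)$. If $T_2\le0$, then $G(w)\ge\frac15B(w)$. If $T_2>0$, then*
$$G(w)\ge\min\Big\{\frac{T_2}{90},\ \frac{T_2^2}{300M}\Big\}.$$
*In particular, $v^m$ is the unique global minimiser of $E_m$.*

*Proof.* The first case follows from (8) and Proposition 1 c). So let $T_2>0$, and put $b_n^2=B(w_n)$ and $D=T_2-b_2^2$. By Proposition 1 b) and stability,
$$\frac D{T_2}\le\frac\delta{9+\delta}\le\frac1{10},\qquad D\le\|[v,w_2]\|_*^2.\tag{18}$$

*Step 1: A lower bound with two parameters.* Let $0\le\mu\le\frac25$ and $\lambda\ge0$. Choose $\chi\in W^{2,2}_0$ of order 2 with
$$\|\Delta\chi\|=\lambda,\qquad\langle\chi[v,w_2]\rangle=\lambda\|[v,w_2]\|_* .$$
Use $\chi-\mu\phi$ in (1) to bound the last term of (8) from below. This gives
$$\begin{aligned}G(w)\ge{}&B(w)-(1-\mu)T(w)-2\mu\int\sigma spq-\mu^2M\\&+2\lambda\|[v,w_2]\|_*-\lambda^2+2\langle\chi\det\nabla^2w\rangle.\end{aligned}$$
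Since $\int\sigma sp^2=2M$,
$$(1-\mu)\int\sigma sq^2-2\mu\int\sigma spq\ge-\frac{2\mu^2M}{1-\mu}.$$

Set $\epsilon=3\lambda/(\sqrt{2048}\,\delta)$ and suppose that $\epsilon\le0.17$. By Proposition 1 c) and (7), the remaining terms of order different from 2, together with the term $2\langle\chi\det\nabla^2w\rangle$, are at least
$$b_0^2+b_1^2+\frac{b_3^2}5+\frac{17}{40}\sum_{n\ge4}b_n^2-\epsilon\Big(\sqrt2\,b_0b_2+\frac{b_1^2}2+\sum_{n\ge1}b_nb_{n+2}\Big).$$
Use $\epsilon b_4b_6\le\frac34\epsilon^2b_4^2+\frac13b_6^2$, and use $b_nb_{n+2}\le\frac12(b_n^2+b_{n+2}^2)$ for $n\ne2,4$. The expression is then at least
$$b_0^2-\sqrt2\,\epsilon b_0b_2+\tfrac25b_4^2-\epsilon b_2b_4\ge-\tfrac98\epsilon^2b_2^2 .$$
Altogether,
$$G(w)\ge\mu T_2-\mu^2M\frac{3-\mu}{1-\mu}-D+2\lambda\|[v,w_2]\|_*-\lambda^2-\frac98\epsilon^2b_2^2.\tag{19}$$

*Step 2: Cases with $\lambda=0$.* If $T_2\ge\frac{12}5M$, take $\mu=\frac25$. Then (18) and (19) give $G(w)\ge T_2/9-T_2/10=T_2/90$.

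Otherwise take $\mu=T_2/(6M)<\frac25$ and put $R=T_2^2/(12M)$. The first two terms of (19) add up to
$$R\Big(1-\frac{2\mu}{3(1-\mu)}\Big)\ge\frac59R.\tag{20}$$
If $D\le R/2$, this gives $G(w)\ge R/18$.

*Step 3: The remaining case.* Now $r:=R/D\in(0,2)$. Keep $\mu$ and take $\lambda=(1-r/2)\sqrt D$.

We have $D=12Mr(D/T_2)^2$ and $r(1-r/2)^2\le\frac8{27}$. Also $\frac a\delta\frac D{T_2}\le\frac2{11}$, by Proposition 1 a) and (18). Hence
$$\epsilon^2\le\frac9{2048}\cdot\frac8{27}\cdot648\cdot\frac4{121}=\frac{27}{968}<0.17^2,$$
so (19) applies.

Proposition 1 b) gives $Db_2^2\le\frac{9\delta}{(9+\delta)^2}T_2^2$. Using Proposition 1 a) once more,
$$\frac98\epsilon^2b_2^2\le\frac{81}{16384}\cdot\frac{648\cdot400}{(10+\delta)^2}\cdot\frac{9\delta}{(9+\delta)^2}\Big(1-\frac r2\Big)^2R\le\frac{24}{25}\Big(1-\frac r2\Big)R .$$
Indeed, the numerical factor increases in $\delta$ and is below $0.954$ at $\delta=1$.

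By (18), $\mu=2rD/T_2\le r/5$. So the left-hand side of (20) is at least $(1-\frac{2r}9)R$. Again by (18),
$$-D+2\lambda\|[v,w_2]\|_*-\lambda^2\ge-(\sqrt D-\lambda)^2=-\frac r4R .$$
Inserting these bounds into (19) yields
$$\frac{G(w)}R\ge1-\frac{2r}9-\frac r4-\frac{24}{25}\Big(1-\frac r2\Big)\ge\frac1{25}.\qquad∎$$

### 5.2 Loss of stability

A dot denotes the derivative with respect to $m$.

**Proposition 3.** *If $m$ is stable and $\xi\ne0$ lies in the kernel of $S$, then $\dot S(\xi)<0$.*

*Proof.* *Step 1: The derivative of the branch.* Differentiating the Euler–Lagrange equation gives $S(\dot v,w)=\langle\Delta w\rangle$ for all $w\in H$. In particular $2\dot p(1)=S(\dot v)>0$. So there are $c>0$ and a radial $g\in W^{2,2}_0$ such that
$$c\dot v=\tfrac12v+g,\qquad c\dot\phi=\phi+\psi,\qquad\text{where }\ \Delta^2\psi=[v,g],\ \ \psi\in W_0^{2,2}.$$
Write $\nabla g=q(s)x$ and $\nabla\psi=-\tau(s)x$.

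Since $\langle\Delta g\rangle=0$, we have $S(\dot v,g)=0$ and $B(v,g)=-\langle\phi[v,g]\rangle$. It follows that $S(v,g)=2\langle\phi[v,g]\rangle$, and so
$$\|\Delta g\|^2+\int\sigma sq^2+\|\Delta\psi\|^2=S(g)=-\langle\Delta\phi\,\Delta\psi\rangle=4\int s^2p'q' .$$
By the Cauchy–Schwarz inequality and (9),
$$\|\Delta\psi\|^2=\frac14\int s^{-2}\Big(\int_0^srpq\,dr\Big)^2\le2\int\rho\int_0^srq^2\,dr=2\int\sigma sq^2 .$$
Put $Y=4\int s^2p'^2$. Then (11) gives $Y\le\frac25Ma$, and we have shown that
$$\|\Delta g\|^2+\tfrac32\|\Delta\psi\|^2\le\min\big\{\sqrt M\,\|\Delta\psi\|,\ \sqrt Y\,\|\Delta g\|\big\}.$$
Completing squares and using Proposition 1 a), we get
$$\|\Delta g\|\le\sqrt{M/6}\le3a\le\frac{60}{11},\qquad\|\Delta\psi\|\le\sqrt{Y/6}\le\sqrt{\tfrac{18}5a^3}\le4.66\,\delta.\tag{21}$$

*Step 2: The derivative of the second variation.* The function $\xi$ has order 2. Let $\chi\in W_0^{2,2}$ solve $\Delta^2\chi=[v,\xi]$. Since $S(\xi)=0$,
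$$\|\Delta\chi\|^2=T(\xi)-B(\xi)\le\frac\delta9B(\xi).$$
Differentiating $S(\xi)$ gives
$$\begin{aligned}c\dot S(\xi)&=2\langle c\dot\phi\det\nabla^2\xi\rangle+2\langle\chi[c\dot v,\xi]\rangle\\&=-B(\xi)+2\langle\psi\det\nabla^2\xi\rangle+2\langle\chi[g,\xi]\rangle .\end{aligned}$$
Apply (7) to $g+\xi$ and use (21). The last term is then at most
$$\frac3{32}\|\Delta\chi\|\,\|\Delta g\|\,\|\nabla^2\xi\|\le\frac{\|\Delta g\|}{32}B(\xi)\le0.171\,B(\xi).$$
For the middle term use (4), Lemma 1 and $\int|\tau|\le\int s|\tau'|$. They bound it by $B(\xi)\int s|\tau'|\,(K_2/s+\frac19)$. Since $\ell_2\le s/3$,
$$\frac{K_2}s+\frac19\le\frac5{24}+\Big(\frac1{4\delta}-\frac1{16}\Big)s\le\frac1\delta\Big(\frac5{24}+\frac{3s}{16}\Big).$$
The last bracket has $L^2(0,1)$ norm below $0.307$, and $\int s^2\tau'^2=\frac14\|\Delta\psi\|^2$. By (21) the middle term is at most $0.716\,B(\xi)$. Hence $c\dot S(\xi)\le-\frac1{10}B(\xi)$. ∎

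### 5.3 Proofs of the theorems

We write $S_m$ and $G_m$ to show the dependence on $m$.

**Proof of Theorem 1.** The set of stable $m$ is closed in $(0,\infty)$ and contains all small $m$. It is bounded, by (12) and Proposition 1 a). Let $m_c$ be its maximum.

If $m_1$ is stable, then $S_{m_1}$ is coercive on a complement of its finite-dimensional kernel. On the kernel, $\dot S_{m_1}$ is negative definite by Proposition 3. So $S_m$ is coercive for all $m$ slightly smaller than $m_1$.

Suppose that some $m_0<m_c$ were not stable. Taking for $m_1$ the least stable value above $m_0$ gives a contradiction. Thus the stable set is exactly $(0,m_c]$.

Define $\theta_c$ from $m_c$ by (2). Part a) is Proposition 2. Part b) follows from the definition of stability and the uniqueness in Lemma 3. ∎

**Proof of Theorem 2.** *Step 1: The kernel.* The kernel $N$ of $S_{m_c}$ is non-trivial, since otherwise stability would persist beyond $m_c$. By Proposition 1 b), the functional $t_2$ is injective on $N$. Hence
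$$N=\{\xi_c=\operatorname{Re}(cz^2f):c\in\mathbb C\},$$
where $f$ is real and $f'(1)+2f(1)=1$.

*Step 2: Reduction to the kernel.* We apply the Lyapunov–Schmidt reduction, see [8]. For $m$ near $m_c$, the small critical points of $G_m$ have the form $\xi_c+\zeta(c,m)$. The map $\zeta$ is analytic, takes values in the $B$-orthogonal complement of $N$, and commutes with rotations and reflections. It satisfies
$$\zeta(c,m)=O\big(|c|^2+|c||m-m_c|\big).$$
The admissible $c$ are the critical points of the analytic, rotation-invariant function
$$G_m(\xi_c+\zeta(c,m))=\Phi_1(m)|c|^2+\Phi_2(m)|c|^4+\cdots .$$
Here $\Phi_1(m_c)=0$, and $\dot\Phi_1(m_c)=\dot S_{m_c}(\xi_1)<0$ by Proposition 3. Proposition 2 gives
$$\Phi_2(m_c)\ge\frac{T(\xi_1)^2}{300M}>0 .$$
So for $m$ slightly above $m_c$, the small non-zero critical points form exactly one circle,
$$|c|^2=-\frac{\dot\Phi_1(m_c)}{2\Phi_2(m_c)}(m-m_c)+O\big((m-m_c)^2\big).$$

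*Step 3: Identification of the global minimisers.* As $m\to m_c$, the global minimisers are bounded. Every weak limit minimises $E_{m_c}$ and so equals $v^{m_c}$. The energies converge, and all terms other than $B$ are weakly continuous, so the convergence is strong.

For $m>m_c$ the minimisers differ from $v^m$. They therefore lie on the circle of Step 2, and they fill it by rotational invariance. For real $c$ they are even in $x_1$ and in $x_2$.

Finally, $\langle\partial_1^2w-\partial_2^2w-2i\partial_1\partial_2w\rangle=2t_2$ for every $w\in H$. So the eigenvalues of the mean Hessian differ by $2|c|+O(|c|^2)$. On the circle,
$$G_m=-\frac{\dot\Phi_1(m_c)^2}{4\Phi_2(m_c)}(m-m_c)^2+O\big((m-m_c)^3\big).$$
Undoing the scaling (2) proves the claim. ∎

**Proof of Theorem 3.** Let $m=m_c$ and $a=2\delta y$. Since $T(\xi_1)\ge B(\xi_1)$, Proposition 1 a) and d) give
$$\frac1{1+\frac7{20}\delta}\le y\le\frac1{1+\frac1{10}\delta}.\tag{22}$$
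The Cauchy–Schwarz inequality gives $M\ge48a^2$. Because $p$ increases,
$$4p'(1)=\int s\sigma p\ge\frac{2M}{p(1)},\qquad p(1)^2\ge96a\ge48a^2 .$$
Hence, by (9),
$$m\ge(1+\nu)p(1)+\frac{48a^2}{p(1)}\ge\sqrt{96a}\,(1+\nu+a/2).$$
Combining this with (12) and (2), we obtain
$$64y\Big(1-\frac{\delta(1-y)}2\Big)^2\le(1+\nu)^3\theta_c\le64y\Big(1-\frac{\delta(1-y)}2\Big)^2e^{4\delta y/5}.$$
Both bounds increase in $y$. The general estimates follow from (22), using $y\le1$, $y\ge e^{-7\delta/20}$ and $1-\frac7{40}\delta\ge e^{-\delta/5}$. For $\nu=0.3$, inserting the endpoints of (22) gives $20.2<\theta_c<43.9$. ∎
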